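\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hs}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Feynman integrals for arbitrary exponentially growing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every locally integrable potential that grows at least exponentially in all directions, we construct a white noise Feynman integrand which yields the unitary propagator. No slower rate of growth suffices. We extend the perturbation series of Kuna, Streit and Westerkamp to a larger class of entire potentials. We also prove that, for the potentials of their class which are bounded below but unbounded, this series never gives the unitary group. The Morse potential and the anharmonic oscillator are treated at the end.
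\end{abstract}

\tableofcontents

\section{INTRODUCTION}

In white noise analysis the Feynman integral is the expectation of a distribution on path space, the Feynman integrand \cite{HS83,FPS91}. This single distribution encodes the propagator and all time ordered moments. It has been constructed for one class of potentials after another, among them rapidly decaying measures on the line \cite{KS92,LLSW93} and Fourier transforms of measures \cite{W95}, the class of \cite{AlHK76}.

Kuna, Streit and Westerkamp \cite{KSW98} reached exponential growth. For the Laplace transform of a measure with all exponential moments, they proved that the perturbation series converges to a Kondratiev distribution and produces a solution of the Schr\"odinger equation; see also \cite{AlBrHa98,Ha13}. De Faria, Oliveira and Streit \cite{FOS05} added measures of compact support in one dimension. Certain polynomials and inverse powers were reached in \cite{GSV09,GR17} by the complex scaling of Doss \cite{Do80}. For the quartic oscillator in the framework of oscillatory integrals see \cite{AlMa05}.

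These white noise constructions for rapidly growing potentials have two limitations. The potential must be analytic outside a compact set. Moreover, the solution they produce need not be the one given by the unitary group $e^{-itH}$. Grothaus and Riemann \cite{GR17} noticed this for potentials such as $x^6$: their solution is differentiable, whereas by a theorem of Yajima \cite{Ya96} the kernel of $e^{-itH}$ is nowhere $C^1$ for superquadratic potentials on the line.

One would like to have an integrand which gives the unitary propagator for every potential bounded below. We show that this is impossible, and we determine the growth which makes it possible. In Section~\ref{SeMain} the integrand is constructed, in any dimension and for all times, whenever $V\ge ce^{a|x|}$. No regularity is needed, and form bounded singularities and time dependence are allowed. It is a Hida distribution if $V\ge ce^{a|x|^2}$. Both rates are optimal, and so are those for the intermediate spaces (Theorems~\ref{ThExist}, \ref{ThSG} and \ref{ThSharp}). Since the kernel is so irregular, the end points of the paths are integrated against wave functions, as in \cite{GSV09}.

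Section~\ref{SeSeries} returns to the series of \cite{KSW98}, with fixed end points. We obtain the conclusions of that paper for every entire potential of sublinear growth in the imaginary directions, a strictly larger class (Theorem~\ref{ThTube}). We then prove that the series differs from the unitary group for every Laplace transform which is bounded below and unbounded (Theorem~\ref{ThNot}). This covers all dimensions and also the Morse potential, to which Yajima's theorem does not apply. Section~\ref{SeMorse} supplies the correct integrand for the Morse potential and for anharmonic oscillators, for a dense set of initial states.

Our construction expands in the source rather than in the potential. The expansion is summed in a scale of spaces by Ovsyannikov's method \cite{Ov65}. The counterexample exploits the return of fast classical orbits, which also underlies \cite{Ya96}. The use of Sj\"ostrand's algebra for path integrals is taken from Nicola and Trapasso \cite{NT20}. Section~\ref{SeMorse} follows the ideas of Nelson \cite{Ne59} and of Kotake and Narasimhan \cite{KN62} on analytic vectors.

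\section{WHITE NOISE ANALYSIS}

Let $S_d=S(\R)\otimes\R^d$, and let $\mu$ be the white noise measure on $S_d'$. For $0\le\beta\le1$ there are spaces of distributions $(S_d)^{-\beta}\supset L^2(\mu)$, increasing with $\beta$ \cite{HKPS93,KoS93,KLS96}. The value $\beta=0$ gives the Hida distributions and $\beta=1$ the Kondratiev distributions. We use them only through the transform
\[
T\Phi(\xi)=\langle\!\langle\Phi,e^{i\langle\cdot,\xi\rangle}\rangle\!\rangle ,
\]
continued to the complexification $S_{d,\C}$. Holomorphic means locally bounded and holomorphic on complex lines.

\begin{theorem}[\cite{KLS96,KoS93,KLPSW96}]\label{ThChar}
\begin{enumerate}
\item $T$ is a bijection from $(S_d)^{-1}$ onto the germs of holomorphic functions at $0\in S_{d,\C}$.
\item For $\beta<1$, $\Phi\in(S_d)^{-\beta}$ if and only if $T\Phi$ is entire and $|T\Phi(\xi)|\le C\exp(\|\xi\|^{2/(1-\beta)})$ for some continuous norm.
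\item If the $T\Phi_n$ are holomorphic, uniformly bounded and pointwise convergent on a fixed neighborhood of zero, then $\Phi_n$ converges strongly in $(S_d)^{-1}$.
\end{enumerate}
\end{theorem}

\section{THE FREE INTEGRAND AND THE UNITARY PROPAGATOR}\label{SeFree}

We take mass and $\hbar$ equal to one, work on the time interval $[0,t]$, and put $p=-i\nabla$. The free integrand for paths from $x_0$ to $x$ is given by \cite{FPS91}
\[
TI_0(\xi)=(2\pi it)^{-d/2}\exp\Big[-\frac i2\int_\R\xi^2+\frac i{2t}\Big(x-x_0+\int_0^t\xi\Big)^2\Big].
\]
For real $\xi$ this is the kernel of the propagator of $\frac12(p-\xi(\tau))^2$, multiplied by
\[
N(\xi)=\exp\Big(-\frac i2\int_{[0,t]^c}\xi^2\Big).
\]

Now let $H=-\frac12\triangle+V$ be defined by closing the form $q(u)=\frac12\|\nabla u\|^2+\int V|u|^2$ on $C_0^\infty(\R^d)$. A constant added to $V$ only produces a phase. For the real potentials considered below we may therefore assume $H\ge1$ and $\|\nabla u\|^2\le Cq(u)$. Let $Q=D(H^{1/2})$, and let $Q^*$ be its dual.

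We use the following theorem of Kisy\'nski \cite{Ki64}. Let $H(\tau)$ be semibounded self-adjoint operators with common form domain $Q$, of class $C^1$ in $\tau$ as maps $Q\to Q^*$. Then $i\dot u=H(\tau)u$ has a unique solution in $C([0,t],Q)\cap C^1([0,t],Q^*)$ for each initial value in $Q$. The propagator is unitary in $L^2$, and bounded and strongly continuous in $Q$. For real $\xi\in S_d$ this applies to
\[
H_{\xi(\tau)}=\tfrac12(p-\xi(\tau))^2+V=H-\xi(\tau)\cdot p+\tfrac12\xi(\tau)^2 .
\]
We write $U_\xi(t)$ for the propagator from $0$ to $t$. In particular $U_0(t)=e^{-itH}$.

\begin{definition}\label{DeIntegrand}
Let $\phi,\psi\in L^2(\R^d)$. We call $I\in(S_d)^{-1}$ the Feynman integrand from $\psi$ to $\phi$ if
\begin{equation}\label{EqDef}
TI(\xi)=N(\xi)\,\langle\phi,U_\xi(t)\psi\rangle
\end{equation}
for all real $\xi$ near zero. For an integrand in $(S_d)^{-\beta}$ with $\beta<1$, we require \eqref{EqDef} for all real $\xi$.
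\end{definition}

By Theorem~\ref{ThChar} there is at most one such $I$. This is the definition of \cite{GSV09}, with the added demand that the solution of the Schr\"odinger equation be the unitary one. Below,
\[
\Delta_n=\{0<\tau_1<\dots<\tau_n<t\}.
\]

\section{THE FEYNMAN INTEGRAND FOR EXPONENTIALLY GROWING POTENTIALS}\label{SeMain}

\subsection{The interactions}

Throughout this section $1\le\kappa\le2$ and $\beta=2/\kappa-1$. For $\kappa>1$ put $\kappa'=\kappa/(\kappa-1)=2/(1-\beta)$.

\begin{definition}
The class $\mathcal E_\kappa$ consists of the sums $V=V_1+V_2$ with the following properties.
\begin{enumerate}
\item $V_1\in L^1_{\rm loc}(\R^d)$ and $V_1(x)\ge ce^{a|x|^\kappa}$ for some $a,c>0$.
\item $V_2$ is a real function or a signed measure, and $|V_2|$ is form bounded with respect to $-\frac12\triangle+V_1$ with relative bound less than one.
\end{enumerate}
\end{definition}

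All that we use about the size of $V$ is the resulting inequality
\begin{equation}\label{EqConf}
\|\nabla u\|^2+\int e^{a|x|^\kappa}|u|^2\,\dd x\le C\|H^{1/2}u\|^2,\qquad u\in Q .
\end{equation}

\begin{example}
The potential $\cosh x$ is in $\mathcal E_1$, and $e^{x^2}$ is in $\mathcal E_2$. More generally, $\mathcal E_1$ contains the Laplace transforms in \cite{KSW98} of positive measures whose support has $0$ in the interior of its convex hull. Any of these may be multiplied by a measurable function bounded above and away from zero. One may add delta interactions for $d=1$ and Coulomb singularities for $d=3$.
\end{example}

\subsection{The integrand as a generalized white noise functional}

Let $\Hs_s=D(H^s)$, with norm $\|u\|_s=\|H^su\|$. The construction rests on the fact that multiplication by $x$ costs an arbitrarily small power of $H$, at a controlled price.

\begin{proposition}\label{PrLoss}
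For $V\in\mathcal E_\kappa$ there is a constant $M$ such that, for $l=1,\dots,d$,
\begin{equation}\label{EqLoss}
\|x_lu\|_{s'}\le M(s-s')^{-1/\kappa}\|u\|_s,\qquad 0\le s'<s\le1 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{EqConf} and the Heinz inequality, $\|e^{\delta a|x|^\kappa}u\|\le C\|u\|_\delta$ for $0<\delta\le\frac12$. Since $|x|\le(a\delta)^{-1/\kappa}e^{\delta a|x|^\kappa}$, we get
\begin{equation}\label{EqEnd}
\|x_lu\|\le C\delta^{-1/\kappa}\|u\|_\delta,\qquad 0<\delta\le1 .
\end{equation}
Let $g_k=k\tanh(x_l/k)$. For $u\in D(H)$ the definition of the form gives $g_ku\in D(H)$ and
\[
H(g_ku)=g_kHu-\nabla g_k\cdot\nabla u-\tfrac12(\triangle g_k)u .
\]
If $u\in\Hs_{1+\delta}$, we can let $k\to\infty$ by \eqref{EqEnd} and find $H(x_lu)=x_lHu-\partial_lu$. Hence
\[
\|x_lu\|_1\le C\delta^{-1/\kappa}\|u\|_{1+\delta}.
\]
Thus $H^zx_lH^{-z-\delta}$ has norm at most $C\delta^{-1/\kappa}$ on the lines $\Re z=0$ and $\Re z=1$. Apply the three lines theorem to its matrix elements between vectors of bounded spectral support, with $\delta=s-s'$, and evaluate at $z=s'$.
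\end{proof}

Let $Z_0,\dots,Z_n$ be contractions on every $\Hs_s$. Dividing $[s',s]$ into $n$ equal parts gives
\begin{equation}\label{EqChain}
\|Z_nx_{l_n}\cdots Z_1x_{l_1}Z_0u\|_{s'}\le M^n\Big(\frac n{s-s'}\Big)^{n/\kappa}\|u\|_s .
\end{equation}

Since white noise is the velocity of the path, an integration by parts suggests the expression
\begin{multline}\label{EqSeries}
e^{i\xi(t)\cdot x}\sum_{k=0}^\infty(-i)^k\int_{\Delta_k}e^{-i(t-\tau_k)H}\big(\dot\xi(\tau_k)\cdot x\big)e^{-i(\tau_k-\tau_{k-1})H}\cdots\\
\cdots\big(\dot\xi(\tau_1)\cdot x\big)e^{-i\tau_1H}\,\dd^k\tau\;e^{-i\xi(0)\cdot x}\psi .
\end{multline}
Expand the two outer exponentials as well, and let $u_n(\xi)$ be the part which is homogeneous of degree $n$ in $\xi\in S_{d,\C}$.

\begin{theorem}\label{ThExist}
Let $V\in\mathcal E_\kappa$, $t>0$, $\phi\in L^2$ and $\psi\in\Hs_s$ for some $s\in(0,1]$. Define $I_n$ by $TI_n(\xi)=N(\xi)\langle\phi,u_n(\xi)\rangle$. Then $I=\sum_nI_n$ converges strongly in $(S_d)^{-1}$, and $I\in(S_d)^{-\beta}$. In particular $I$ is a Kondratiev distribution for $\kappa=1$ and a Hida distribution for $\kappa=2$.
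\end{theorem}

\begin{proof}
Consider the continuous seminorm
\[
\|\xi\|_*=\sum_l\Big(|\xi_l(0)|+|\xi_l(t)|+\int_0^t|\dot\xi_l|\Big).
\]
By \eqref{EqChain}, the multinomial theorem and $n^n\le e^nn!$, we have for $0\le s'<s$
\begin{equation}\label{EqTerm}
\|u_n(\xi)\|_{s'}\le\frac{(M\|\xi\|_*)^n}{n!}\Big(\frac n{s-s'}\Big)^{n/\kappa}\|\psi\|_s
\le\frac{(C\|\xi\|_*)^n}{(n!)^{1-1/\kappa}}\|\psi\|_s .
\end{equation}
Each $u_n$ is thus a continuous polynomial in $\xi$. If $\kappa=1$, the series converges uniformly for $\|\xi\|_*\le1/(2C)$. If $\kappa>1$, its sum is entire and bounded by $C'\exp(C'\|\xi\|_*^{\kappa'})$. The factor $N$ is entire of order $2\le\kappa'$. Theorem~\ref{ThChar} now gives the claims.
\end{proof}

\begin{remark}
All $\phi,\psi\in C_0^\infty$ are admitted, so the integrand is a distribution in the two end points. By \eqref{EqTerm} the series converges in $\Hs_{s'}$. For $d=1$ and $s'>\frac14$ this space consists of continuous functions. In one dimension we may therefore take $\phi=\delta_x$ for any $\psi\in Q$.
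\end{remark}

\subsection{Schr\"odinger equation}

\begin{theorem}\label{ThSG}
The distribution $I$ of Theorem~\ref{ThExist} is the Feynman integrand from $\psi$ to $\phi$. In particular its expectation is $\langle\phi,e^{-itH}\psi\rangle$. For real $\xi$ and $\psi\in Q$, the function $v(\tau)=e^{-i\xi(\tau)\cdot x}U_\xi(\tau)\psi$ solves, in $Q^*$,
\begin{equation}\label{EqSG}
i\dot v=\big(-\tfrac12\triangle+V+\dot\xi(\tau)\cdot x\big)v .
\end{equation}
\end{theorem}

\begin{proof}
For $\eta\in\R^d$ the multiplier $e^{i\eta\cdot x}$ is bounded on $Q$ and strongly continuous in $\eta$, and $e^{-i\eta\cdot x}H_\eta e^{i\eta\cdot x}=H$ as forms. Hence $v\in C([0,t],Q)$. For $w\in Q$ the function $e^{i\xi(\tau)\cdot x}w$ is $C^1$ with values in $L^2$, by \eqref{EqEnd}. Differentiating $\langle e^{i\xi(\tau)\cdot x}w,U_\xi(\tau)\psi\rangle$ gives \eqref{EqSG}. Therefore
\[
v(\tau)=e^{-i\tau H}v(0)-i\int_0^\tau e^{-i(\tau-\sigma)H}\big(\dot\xi(\sigma)\cdot x\big)v(\sigma)\,\dd\sigma ,
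\]
and the integral converges in $\Hs_{1/4}$ by \eqref{EqLoss}.

Iterating $n$ times produces the first $n$ terms of the sum over $k$ in \eqref{EqSeries}. By \eqref{EqChain} the remainder has $L^2$ norm at most
\[
\frac{(M\|\xi\|_*)^n}{n!}(2n)^{n/\kappa}\sup_\tau\|v(\tau)\|_{1/2}.
\]
It tends to zero for small $\xi$ if $\kappa=1$, and for all $\xi$ if $\kappa>1$. So \eqref{EqSeries} equals $U_\xi(t)\psi$. The estimate \eqref{EqTerm} also gives absolute convergence of the triple series, which may thus be rearranged into $\sum u_n(\xi)$.

This proves \eqref{EqDef} for $\psi\in Q$. For $s<\frac12$ both sides are continuous in $\psi\in\Hs_s$, and $Q$ is dense in $\Hs_s$.
\end{proof}

\subsection{Continuation to imaginary time}

The series of \cite{KSW98} diverges on the Euclidean side for positive measures. Our integrand, in contrast, is a boundary value of Feynman--Kac measures, in the spirit of \cite{Ne64}. For $\Re z\ge0$ define $I_z$ by replacing each $e^{-i\sigma H}$ in \eqref{EqSeries} by $e^{-z\sigma H}$, and $N(\xi)$ by $\exp(-\frac z2\int_{[0,t]^c}\xi^2)$.

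\begin{proposition}
The map $z\mapsto I_z\in(S_d)^{-1}$ is strongly continuous for $\Re z\ge0$, and $TI_z(\xi)$ is holomorphic for $\Re z>0$. At $z=i$ it gives $I$. If $V=V_1$, $\phi,\psi\in C_0^\infty$ and $z>0$, then
\[
TI_z(\xi)=\int\psi(x_0)\,\mathbb E\Big[\bar\phi(X_t)\exp\Big(-z\int_0^tV(X_\tau)\,\dd\tau+i\int_\R\xi\cdot\dd X\Big)\Big]\dd x_0 ,
\]
where $X$ is two-sided Brownian motion with variance $z$ per unit time and $X_0=x_0$.
\end{proposition}

\begin{proof}
The operators $e^{-z\sigma H}$ are contractions on each $\Hs_s$. They are strongly continuous in $z$, and holomorphic for $\Re z>0$. So \eqref{EqTerm} holds uniformly in $z$, and Theorem~\ref{ThChar} gives the first statement.

For the formula write
\[
\int_0^t\xi\cdot\dd X=\xi(t)\cdot X_t-\xi(0)\cdot X_0-\int_0^t\dot\xi\cdot X\,\dd\tau
\]
and expand in $\xi$. Dominated convergence applies because $\int_0^t(|\dot\xi||X|-zV(X))\,\dd\tau$ is bounded above. The Feynman--Kac formula and the Markov property identify the terms.
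\end{proof}

\subsection{Time-dependent potentials}

\begin{theorem}
Let $V(\cdot,\tau)\in\mathcal E_\kappa$ for $0\le\tau\le t$. Suppose that the operators $H(\tau)$ have a common form domain $Q$ and are $C^1$ in $\tau$ as maps $Q\to Q^*$. Then for every $\phi\in L^2$ and $\psi\in D(H(0)^s)$, $0<s\le\frac12$, the Feynman integrand exists in $(S_d)^{-\beta}$.
\end{theorem}

\begin{proof}
Define $\Hs_s$ by means of $H(0)$. The propagator of $H(\tau)$ is uniformly bounded on $L^2$ and on $Q$, hence by interpolation on $\Hs_s$ for $s\le\frac12$. Use it in place of $e^{-i\sigma H}$ in \eqref{EqSeries}. The bound \eqref{EqChain} acquires a factor $C^{n+1}$, and the proofs of Theorems~\ref{ThExist} and \ref{ThSG} are otherwise unchanged.
\end{proof}

\subsection{The growth condition is optimal}

\begin{theorem}\label{ThSharp}
Let $w\ge1$ be nondecreasing on $[0,\infty)$, with $\log w(r)=o(r^\kappa)$. There is a potential $V\in C^\infty(\R^d)$ with $V(x)\ge w(|x|)$ and the following property. For every $t>0$ there are $\phi,\psi\in C_0^\infty$ for which no Feynman integrand exists in $(S_d)^{-\beta}$.
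\end{theorem}

For $\kappa=1$ this says that, below exponential growth, there may be no Feynman integrand at all. The idea is to build a sequence of ever larger cavities. A wave packet of momentum $P$ in a cavity centered at $R$ responds to a constant force $\lambda$ with the phase $e^{-it\lambda R}$. This oscillation is too fast for holomorphy if $R\gg(\log P)^{1/\kappa}$.

\begin{proof}
It suffices to treat $d=1$. For $d>1$ apply this case to $w(\sqrt d\,r)$, add the potentials of the $d$ coordinates, and use product states and a source in the first coordinate.

\emph{Step 1: the potential.} By mollification choose a smooth $V^{(0)}\ge w(|x|)+x^2+1$ with $\log\|V^{(0)}\|_{C^1[-r,r]}=o(r^\kappa)$. We define inductively
\[
V^{(n)}=V^{(n-1)}+M_nb_n,\qquad J_n=[-R_n,3R_n].
\]
Here $b_n$ is smooth and bounded with bounded derivative, zero on $J_n$ and positive outside $J_n$. With $R_0=1$, we first take $R_n\ge R_{n-1}+1$ so large that
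\begin{equation}\label{EqRn}
N_n:=R_n+\|V^{(n-1)}\|_{C^1(J_n)}\le\exp(R_n^\kappa/n).
\end{equation}
The limit $V=\lim V^{(n)}$ will be smooth and equal to $V^{(n-1)}$ on $J_n$.

To choose $M_n$, let $|\lambda|\le1$ and put
\[
A=H+\lambda x,\qquad A_M=-\tfrac12\partial^2+V^{(n-1)}+Mb_n+\lambda x .
\]
Let $A_D$ be the operator $-\frac12\partial^2+V^{(n-1)}+\lambda x$ on $J_n$ with Dirichlet conditions, and let $B=A_D^{-1}\oplus0$. Whatever the later choices are, comparison of forms gives
\[
0\le B\le A^{-1}\le A_{M_n}^{-1}\le2 .
\]
As $M\to\infty$, the compact operators $A_M^{-1}$ decrease strongly to $B$, by monotone convergence of forms \cite{Si78}. By Dini's theorem they converge in norm, uniformly in $\lambda$. So $\|A^{-1}-B\|$ can be made as small as we like.

Let $f_t(y)=ye^{-it/y}$, $f_t(0)=0$. For $\psi\in C_0^\infty(-1,1)$ we have $e^{-itA}\psi=f_t(A^{-1})A\psi$ and $e^{-itA_D}\psi=f_t(B)A\psi$. The functions $f_t$, $0\le t\le n$, form a compact subset of $C[0,2]$. By polynomial approximation we can therefore fix $M_n$ such that
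\begin{equation}\label{EqWall}
\|e^{-itA}\psi-e^{-itA_D}\psi\|\le N_n^{-21}\|A\psi\|,\qquad 0\le t\le n,\quad|\lambda|\le1 .
\end{equation}

\emph{Step 2: a consequence of existence.} Fix $t>0$. Suppose that the integrand exists in $(S_1)^{-\beta}$ for all $\phi,\psi$ in the Fr\'echet space $\mathcal D$ of smooth functions supported in $[-1,1]$. Take $\xi_0\in S_1$ with $\xi_0(\tau)=\tau$ on $[0,t]$. By \eqref{EqSG}, whose derivation only needs $x:Q\to L^2$ to be bounded,
\[
F(\lambda):=\langle\phi,U_{\lambda\xi_0}(t)\psi\rangle=\langle e^{-i\lambda tx}\phi,e^{-it(H+\lambda x)}\psi\rangle,\qquad\lambda\in\R .
\]
For $\kappa=1$, let $\mathcal C_j$ be the set of pairs $(\phi,\psi)$ for which $F$ extends holomorphically from $(-1/j,1/j)$ to the disc $|\lambda|<1/j$, with $|F|\le j$. For $\kappa>1$, require instead an entire extension with $|F|\le j\exp(j|\lambda|^{\kappa'})$.

These sets are closed by Montel's theorem, and they cover $\mathcal D\times\mathcal D$. By Baire's theorem one of them has an interior point. Sesquilinearity then gives its bound for all pairs, with an extra factor $C\|\phi\|_{C^k}\|\psi\|_{C^k}$ for some fixed $k$.

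Now let $\phi=\chi_1e^{iPx}$ and $\psi=\chi e^{iPx}$, with fixed $\chi,\chi_1\in C_0^\infty(-1,1)$ of $L^2$ norm one and with $P$ large. Then $|F|\le P^C$ on the disc of radius $r$, where $r=1/j$ if $\kappa=1$ and $r=(\log P)^{1/\kappa'}$ otherwise. Also $|F|\le1$ on the real diameter. The two-constants theorem in each half disc yields
\[
|F(\lambda)|\le\exp\big(C|\Im\lambda|\,r^{-1}\log P\big),\qquad|\lambda|\le3r/4 .
\]
Cauchy's estimate on circles of radius $r/(4\log P)$ gives
\begin{equation}\label{EqSlow}
|F'(\lambda)|\le C(\log P)^{1/\kappa},\qquad -r/2\le\lambda\le r/2 .
\end{equation}

\emph{Step 3: averaging in the cavity.} Write $R=R_n$, $N=N_n$ and $L=4R$. For large $n$ choose $P\in[N^{10},2N^{10}]$ with $Pt\in2L\mathbf Z$. Write $A_D=T+Y$, where $T=-\frac12\partial^2$ with Dirichlet conditions on $J_n$, and $Y=V+\lambda x$. Then $\|Y\|_{C^1(J_n)}\le CN$. The mean of $Y$ on $J_n$ is $\bar Y=\bar V+\lambda R$.

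Let $e_k$ be the normalized sine eigenfunctions of $T$, with eigenvalues $\epsilon_k=\frac12(k\pi/L)^2$. An integration by parts gives $|\langle e_k,Ye_k\rangle-\bar Y|\le CNL/k$. Since $|\epsilon_j-\epsilon_k|\ge k/L^2$ for $j\ne k$, the vector
\[
r_k=\sum_{j\ne k}\frac{\langle e_j,Ye_k\rangle}{\epsilon_k-\epsilon_j}\,e_j
\]
has norm at most $CNL^2/k$. Moreover
\[
(A_D-\epsilon_k-\bar Y)(e_k+r_k)=(\langle e_k,Ye_k\rangle-\bar Y)e_k+(Y-\bar Y)r_k .
\]
As $L\le4N$, it follows that
\[
\|(e^{-itA_D}-e^{-it\bar Y}e^{-itT})e_k\|\le CN^4/k .
\]
The coefficients $c_k=\langle e_k,\psi\rangle$ are $O(P^{-2})$ for $k\le PL/(2\pi)$. Using Cauchy--Schwarz for the remaining $k$, we get $\sum|c_k|/k\le CP^{-1/2}\le CN^{-5}$. Together with \eqref{EqWall} and $\|A\psi\|\le CP^2$ this proves
\[
\|e^{-itA}\psi-e^{-it(\bar V+\lambda R)}e^{-itT}\psi\|\le C/N,\qquad|\lambda|\le1 .
\]

\emph{Step 4: the contradiction.} Let $\chi_t=e^{it\partial^2/2}\chi$, a Schwartz function. The free evolution of $\psi$ is $u(x)=e^{iPx-iP^2t/2}\chi_t(x-Pt)$. By the method of images,
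\[
e^{-itT}\psi(x)=\sum_{j\in\mathbf Z}\big[u(x+2jL)-u(-2R-x+2jL)\big].
\]
For $|x|\le1$ the direct term with $2jL=Pt$ equals $e^{iPx+iP^2t/2}\chi_t(x)$. The other terms involve $\chi_t$ only at distance at least $2R-1$ from the origin, and their sum tends to zero as $n\to\infty$.

Since $\chi_t$ is analytic and nonzero, we can fix $\chi_1$ with $c=\langle\chi_1,\chi_t\rangle\ne0$. Put $\lambda_n=\pi/(tR_n)$. Then $e^{-i\lambda_ntx}\phi-\phi\to0$ in $L^2$, and there are phases $\omega_n$ with
\[
F(0)=\omega_nc+o(1),\qquad F(\lambda_n)=-\omega_nc+o(1).
\]
But \eqref{EqSlow} and \eqref{EqRn} give
\[
|F(\lambda_n)-F(0)|\le CR_n^{-1}(\log N_n)^{1/\kappa}\le Cn^{-1/\kappa}\to0 .
\]
This is a contradiction.
\end{proof}

\section{THE PERTURBATION SERIES IN THE POTENTIAL}\label{SeSeries}

Let $\mathcal L$ be the class of \cite{KSW98}. It consists of the functions $V(x)=\int e^{\alpha\cdot x}\,\dd m(\alpha)$, where $m$ is a complex measure with $\int e^{C|\alpha|}\,\dd|m|<\infty$ for all $C$. Put
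\[
c(\tau,\sigma)=\tau\wedge\sigma-\frac{\tau\sigma}t,\qquad
\gamma(\tau)=x_0+\frac\tau t\Big(x-x_0+\int_0^t\theta\Big)-\int_0^\tau\theta .
\]
For $V_1,\dots,V_n\in\mathcal L$ and $(\tau_j)\in\Delta_n$ let
\begin{equation}\label{EqAn}
A_n(V_1,\dots,V_n;\gamma)=\int\exp\Big\{\sum_j\alpha_j\cdot\gamma(\tau_j)+\frac i2\sum_{j,k}c(\tau_j,\tau_k)\,\alpha_j\cdot\alpha_k\Big\}\prod_j\dd m_j(\alpha_j).
\end{equation}
The main theorem of \cite{KSW98} states that, for $V\in\mathcal L$ and every coupling constant $g$, the series
\begin{equation}\label{EqKSW}
TI^{\rm ser}(\theta)=TI_0(\theta)\sum_{n=0}^\infty(-ig)^n\int_{\Delta_n}A_n(V,\dots,V;\gamma)\,\dd^n\tau
\end{equation}
converges strongly in $(S_d)^{-1}$. It states further that
\[
K^{(\theta)}(x,t|x_0)=N(\theta)^{-1}e^{ix_0\cdot\theta(0)-ix\cdot\theta(t)}\,TI^{\rm ser}(\theta)
\]
is a classical solution of
\begin{equation}\label{EqPDE}
\big(i\partial_t+\tfrac12\triangle-gV-x\cdot\dot\theta(t)\big)K^{(\theta)}=0,\qquad\lim_{t\searrow0}K^{(\theta)}=\delta(x-x_0).
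\end{equation}
We write $K=K^{(0)}$, and $K_0$ for the free kernel.

\subsection{A larger class of entire potentials}

By a tube we mean a set $\{z\in\C^d:|\Re z|\le R\}$. An entire function with Gaussian decay on every tube belongs to $\mathcal L$. Indeed, Fourier inversion on the planes $\Re z=\text{const}$ gives it an entire density, which decays faster than any exponential for bounded $\Im\alpha$.

\begin{theorem}\label{ThTube}
Let $V$ be entire, with $V(z)=o(|\Im z|)$ at infinity on every tube. Put $V^\varepsilon(z)=e^{\varepsilon z\cdot z}V(z)\in\mathcal L$. Then each term of \eqref{EqKSW} for $V^\varepsilon$ has a limit as $\varepsilon\searrow0$. The series of these limits converges strongly in $(S_d)^{-1}$, for all $x,x_0$, all $t>0$ and all $g\in\C$. The corresponding $K^{(\theta)}$ is entire in $g$ and solves \eqref{EqPDE}. For $V\in\mathcal L$ the series is that of \cite{KSW98}.
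\end{theorem}

\begin{example}
Every $V\in\mathcal L$ is bounded on tubes and so satisfies the hypothesis. The real potential $\sum_{k\in\mathbf Z}\sqrt{|k|}\,e^{(x-ik)^2}$ satisfies it too. It is unbounded on the imaginary axis, hence not in $\mathcal L$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{ThTube}]
\emph{Step 1: a bound without the measures.} We claim that, for $t\le T$ and $|\Re\gamma|\le R$,
\begin{equation}\label{EqSj}
|A_n(V_1,\dots,V_n;\gamma)|\le C^n\prod_j\sup_{|\Re z|\le R+1}|V_j(z)| ,
\end{equation}
where $C$ depends only on $d$ and $T$.

Let $W_j(y)=V_j(\gamma(\tau_j)+iy)$ and $\tau_{n+1}=t$. Define
\[
S_jf(y)=(e^{-ia_j\triangle}f)\Big(\frac{\tau_j}{\tau_{j+1}}\,y\Big),\qquad a_j=\frac{\tau_j(\tau_{j+1}-\tau_j)}{2\tau_{j+1}} .
\]
Then $A_n=(S_nW_n\cdots S_1W_1)(0)$, where $W_2,\dots,W_n$ act by multiplication. To check this, take $W_j=e^{i\alpha_j\cdot y}$. The accumulated phase is
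\[
\frac12\sum_j\Big(\frac1{\tau_j}-\frac1{\tau_{j+1}}\Big)\Big(\sum_{k\le j}\tau_k\alpha_k\Big)^2=\frac12\sum_{j,k}c(\tau_j,\tau_k)\,\alpha_j\cdot\alpha_k .
\]

We use the following facts about the Sj\"ostrand space $M^{\infty,1}(\R^d)$. It is a Banach algebra under multiplication, with continuous inclusions $C_b^{d+1}\subset M^{\infty,1}\subset C_b$ \cite{Sj94,Gr01}. The operators $e^{ia\triangle}$, $|a|\le T$, are uniformly bounded on it \cite{BGOR07}. So are the dilations $f\mapsto f(\lambda\,\cdot)$, $0<\lambda\le1$ \cite{ST07}. These facts and Cauchy's estimates for $W_j$ give \eqref{EqSj}.

\emph{Step 2: removing the growth.} Let $t\le T$ and $|\gamma|\le R$, and work on the tube $|\Re z|\le R+T+1$. For every $\delta>0$ we have $|V(z)|\le\delta|\Im z|+C_\delta$ there. Fix $n\ge1$. For $v\in\R^d\setminus\{0\}$ put $\hat v=v/|v|$ and
\[
V_v^\varepsilon(z)=\pi^{-d/2}\,V^\varepsilon(z)\,e^{(z/n-iv)^2+i\hat v\cdot z/n},\qquad 0\le\varepsilon\le1 .
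\]
For $\varepsilon>0$ we have $V^\varepsilon=\int e^{-i\hat v\cdot z/n}V_v^\varepsilon\,\dd v$, with convergence in the supremum norm of the tube. Writing $\Im z/n=v+u$, we see that the exponential factor in $V_v^\varepsilon$ has modulus at most $Ce^{-|v|-u^2+|u|}$. Hence
\begin{equation}\label{EqPiece}
\sup|V_v^\varepsilon|\le C(\delta n+C_\delta)(1+|v|)e^{-|v|},
\end{equation}
with $C$ independent of $n$, $\delta$ and $\varepsilon$.

All these functions have Gaussian decay on tubes. We may therefore shift the contours in \eqref{EqAn}, replacing $\alpha_j$ by $\alpha_j-i\hat v_j/n$. This gives
\[
A_n\big((e^{-i\hat v_j\cdot z/n}V^\varepsilon_{v_j})_j;\gamma\big)=\omega\,A_n\big((V^\varepsilon_{v_j})_j;\tilde\gamma\big),
\qquad\tilde\gamma(\tau)=\gamma(\tau)+\frac1n\sum_kc(\tau,\tau_k)\hat v_k ,
\]
where
\[
\omega=\exp\Big\{-\frac in\sum_j\hat v_j\cdot\gamma(\tau_j)-\frac i{2n^2}\sum_{j,k}c(\tau_j,\tau_k)\,\hat v_j\cdot\hat v_k\Big\}.
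\]
Here $|\omega|\le e^R$ and $|\tilde\gamma|\le R+T$. Apply \eqref{EqSj} and \eqref{EqPiece} and integrate over $v_1,\dots,v_n$. The result is
\begin{equation}\label{EqAnBound}
|A_n(V^\varepsilon,\dots,V^\varepsilon;\gamma)|\le e^R\,C^n(\delta n+C_\delta)^n .
\end{equation}
As $\varepsilon\to0$, each $V_v^\varepsilon$ converges to $V_v^0$ uniformly on the tube. By dominated convergence $A_n$ has a limit, uniformly in $t$, $\gamma$ and the $\tau_j$.

\emph{Step 3: summation.} The simplex $\Delta_n$ has volume $t^n/n!$. If $\delta$ is so small that $e|g|TC\delta<1$, then \eqref{EqAnBound} gives a summable majorant for the sum in \eqref{EqKSW}. It is uniform in $\varepsilon$, in $t\le T$, in $\theta$ near zero, and in bounded complex $x,x_0,g$. Theorem~\ref{ThChar} gives the strong convergence.

The kernels for $V^\varepsilon$ converge locally uniformly for $t>0$ and complex $x$, so their $x$-derivatives converge. By \eqref{EqPDE} their $t$-derivatives converge too, and the differential equation passes to the limit.

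As $t\searrow0$ we have $K^{(\theta)}/K_0=1+O(t)$, locally uniformly in complex $x,x_0$, and hence with all derivatives in these variables. Since $\|e^{it\triangle/2}h\|_\infty\le C\|\hat h\|_{L^1}$, the initial condition follows on test functions in $C_0^\infty$.

Finally, for $V\in\mathcal L$ the measure of $V^\varepsilon$ is the convolution of $m$ with a Gaussian of variance $2\varepsilon$. So the limit of $A_n$ is \eqref{EqAn}.
\end{proof}

\subsection{The series is not the unitary propagator}

\begin{theorem}\label{ThNot}
Let $V\in\mathcal L$ be real and bounded below on $\R^d$, and let $g=1$. If $K(x,t|x_0)$ is the kernel of $e^{-itH}$ for all $t>0$, then $V$ is bounded.
\end{theorem}

Here $H$ is essentially self-adjoint on $C_0^\infty$. So the remark in \cite{FOS05} that $K$ then corresponds to a unitary evolution cannot be read as an identification of $K$ with $e^{-itH}$.

\begin{proof}
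A constant added to $V$ multiplies both kernels by the same phase. An extra variable on which $V$ does not depend multiplies both by a free kernel. We may therefore assume that $V\ge0$, and that $d$ is even and at least $4$. The measure $m$ is real, by uniqueness of Laplace transforms.

\emph{Step 1: continuation in time.} With $\tau_j=t\sigma_j$,
\begin{multline*}
\frac K{K_0}=\sum_n\frac{(-it)^n}{n!}\int_{[0,1]^n}\!\int\exp\Big\{\frac{it}2\sum_{j,k}(\sigma_j\wedge\sigma_k-\sigma_j\sigma_k)\,\alpha_j\cdot\alpha_k\\
+\sum_j\alpha_j\cdot\big(\sigma_jx+(1-\sigma_j)x_0\big)\Big\}\prod_j\dd m(\alpha_j)\,\dd^n\sigma .
\end{multline*}
The quadratic form in $\alpha$ is nonnegative, being a Brownian bridge covariance. Hence $K/K_0$ is holomorphic for $\Im t>0$ and continuous for $\Im t\ge0$. For $x,x_0$ in the unit ball $B$ it is bounded by $e^{M|t|}$, where $M=\int e^{|\alpha|}\,\dd|m|$. The group $e^{-itH}$, on the other hand, continues to the \emph{lower} half plane.

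For real $f_1,f_2\in C_0^\infty$ define, for $t\neq0$,
\[
k(t)=\begin{cases}\langle f_1,e^{-itH}f_2\rangle,&\Im t\le0,\\[2pt]
\iint f_1(x)K(x,t|x_0)f_2(x_0)\,\dd x\,\dd x_0,&\Im t\ge0.\end{cases}
\]
The two definitions agree for $t>0$ by hypothesis, and for $t<0$ by complex conjugation. By Morera's theorem $k$ is holomorphic on $\C\setminus\{0\}$. Put
\[
\rho_{f_1,f_2}(E)=\frac1{2\pi}\oint_{|t|=1}e^{itE}k(t)\,\dd t .
\]
This is symmetric in $f_1,f_2$ and is a distribution in each of them, locally uniformly in $E$. Replacing $f_1$ by $Hf_1$ replaces $k$ by $ik'$. Therefore $\rho_{Hf_1,f_2}(E)=E\rho_{f_1,f_2}(E)$.

\emph{Step 2: the spectral measure above $M$.} We claim that, for $h\in C_0^\infty(M,\infty)$,
\begin{equation}\label{EqSpec}
\langle f_1,h(H)f_2\rangle=\int h(E)\rho_{f_1,f_2}(E)\,\dd E .
\end{equation}
First let $f_1,f_2$ be supported in $B$. In the region $\Im t\ge0$, $|t|\ge1$, we have $|k|\le Ce^{M|t|}$, and $k$ is bounded on the boundary. By Phragm\'en--Lindel\"of, $|k|\le Ce^{M\Im t}$ there. With $\hat h(t)=\int e^{itE}h(E)\,\dd E$, the left side of \eqref{EqSpec} equals
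\[
\frac1{2\pi}\int_{\Im t=-1}\hat h(t)k(t)\,\dd t .
\]
For $\Im t\ge-1$ we have $|\hat h(t)|\le C(1+|t|)^{-2}e^{-M'\Im t}$ with some $M'>M$. Moving the line to $\Im t=+\infty$ leaves the integral around the origin, which is \eqref{EqSpec}.

Next fix $f_2\in C_0^\infty(B)$, and replace $h(E)$ by $h(E)\cosh(y\sqrt{2E})$ with $y\in\R$. The difference of the two sides of \eqref{EqSpec}, as a function of $y$ and $f_1$, defines a distribution $D$ on $\R\times\R^d$. It satisfies
\[
\big(\tfrac12\partial_y^2+\tfrac12\triangle-V\big)D=0 .
\]
This equation is elliptic with analytic coefficients, so $D$ is analytic. It vanishes on $\R\times B$, hence everywhere. The same argument in $f_2$ proves \eqref{EqSpec} for all $f_1,f_2$, with the same $M$.

\emph{Step 3: the diagonal.} Let $f_1=f_2=f\ge0$ with $\int f=1$, and let the support of $f$ shrink to a point $x$. The Feynman--Kac formula gives
\[
|k(t)|\le(2\pi|\Im t|)^{-d/2},\qquad\Im t<0 .
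\]
In the closed upper half plane $k\to K(x,t|x)$, locally uniformly away from $0$.

We need an elementary fact. Let $k$ be holomorphic near a closed disc of radius $r$ with real center $t_1$, and let $|k|\le|\Im t|^{-d/2}$ there. Then $|k|\le C_dr^{-d/2}$ on the concentric disc of radius $r/2$. This follows from the maximum principle for $((t-t_1)^2-r^2)^{d/2}k(t)$.

By this fact the functions $k$ are locally uniformly bounded on $\C\setminus\{0\}$. By Vitali's theorem they converge there to a function $k_x$. The same fact, on discs with $r=|t_1|/2$, shows that $k_x=O(|t|^{-d/2})$ at $0$. Thus $k_x$ has a pole at $0$, and the series of Step~1 gives
\[
k_x(t)=(2\pi it)^{-d/2}\big(1-iV(x)t+\cdots\big).
\]
Consequently $\rho_{f,f}$ converges locally uniformly to the polynomial
\[
\rho_x(E)=(2\pi)^{-d/2}\Big[\frac{E^{d/2-1}}{(d/2-1)!}-V(x)\frac{E^{d/2-2}}{(d/2-2)!}+\cdots\Big].
\]
By \eqref{EqSpec}, $\rho_{f,f}$ is the density of a positive spectral measure on $(M,\infty)$. Hence
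\[
\int_M^{M+1}|\rho_{f,f}|\,\dd E\le e^{M+1}\langle f,e^{-H}f\rangle\le e^{M+1}.
\]
The polynomials $\rho_x$ have fixed degree and are bounded in $L^1(M,M+1)$, uniformly in $x$. So their coefficients are bounded, and $V$ is bounded.
\end{proof}

\section{A SPECIAL CASE: THE MORSE POTENTIAL AND OTHER ANALYTIC POTENTIALS}\label{SeMorse}

The Morse potential grows on one side only and is not in $\mathcal E_1$. Here analyticity can take the place of growth, if the initial state is analytic too.

\begin{definition}
The class $\mathcal A$ consists of the smooth real potentials which, after the addition of a constant, satisfy $V\ge1$ and
\[
|\partial^\nu V|\le A^{|\nu|}|\nu|!\,V
\]
for some $A\ge1$ and all multi-indices $\nu$.
\end{definition}

\begin{example}
The class $\mathcal A$ contains the Morse potential $g(e^{-2ax}-2\gamma e^{-ax})$ with $g>0$. It contains the Laplace transforms of positive measures with compact support, in any dimension. It also contains every polynomial with positive definite leading form, in particular the quartic oscillator.
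\end{example}

In this section $\|u\|_s=\|e^{s\sqrt H}u\|$.

\begin{proposition}\label{PrAnalytic}
For $V\in\mathcal A$ there are $s_0,M>0$ such that
\[
\|p_lu\|_{s'}\le M(s-s')^{-1}\|u\|_s,\qquad0\le s'<s\le s_0 .
\]
\end{proposition}

\begin{proof}
$H$ is essentially self-adjoint on $C_0^\infty$ \cite[Theorem X.28]{ReSi75}. So $w\in D(H)$ as soon as $w$ and the distribution $Hw$ lie in $L^2$. For $w\in C_0^\infty$,
\[
\|Hw\|^2=\tfrac14\|\triangle w\|^2+\|Vw\|^2+\int V|\nabla w|^2-\tfrac12\int(\triangle V)|w|^2 .
\]
The last term has modulus at most $dA^2\int V|w|^2\le dA^2\|Hw\|^2$. Hence
\begin{equation}\label{EqEll}
\|Vw\|+\|\partial_j\partial_kw\|\le C_0\|Hw\|,\qquad w\in D(H).
\end{equation}

\emph{Step 1: commutators.} Fix $\lambda\ge1$. To a monomial $G=f\partial^\eta$ with $f=\prod_{i=1}^a\partial^{\nu_i}V$ assign an order, a degree and a weight:
\[
o=2a+|\eta|,\qquad D=o+\sum_i|\nu_i|,\qquad w(G)=\lambda^{o}\prod_iA^{|\nu_i|}|\nu_i|!\,.
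\]
The weight of a linear combination is the sum of the weights, each multiplied by the modulus of its coefficient. Suppose $2AD\le\lambda$. We have
\[
[H,G]=-\nabla f\cdot\nabla\partial^\eta-\tfrac12(\triangle f)\partial^\eta-f\sum_{0\ne\nu\le\eta}\binom\eta\nu(\partial^\nu V)\,\partial^{\eta-\nu}.
\]
By Leibniz' rule all monomials on the right have degree $D+2$ and order at most $o+1$. The weights of the three terms, divided by $w(G)$, are at most
\[
dAD\lambda,\qquad\tfrac d2A^2D(D+1),\qquad\lambda^2\sum_{r\ge1}(AD/\lambda)^r .
\]
Therefore
\begin{equation}\label{EqComm}
w([H,G])\le4dAD\lambda\,w(G).
\end{equation}

\emph{Step 2: vectors of bounded energy.} Let $u$ lie in the spectral subspace $\sqrt H\le\lambda$. It is smooth by elliptic regularity. Put $L=\max(2,(1+2d)C_0)$. We claim that
\begin{equation}\label{EqDom}
\|Gu\|\le L^{o}\,w(G)\|u\|\qquad\text{if }2Ao\le\lambda .
\end{equation}
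By the definition of $\mathcal A$ it is enough to consider $G=V^a\partial^\eta$. We use induction on $o$, the cases $o\le1$ being clear.

For $o\ge2$ write $G=VG'$ or $G=\partial_j\partial_kG'$, where $G'$ has order and degree $o-2$. We have $HG'u=G'Hu+[H,G']u$, and $Hu$ lies in the same spectral subspace. By the induction hypothesis and \eqref{EqComm},
\[
\|HG'u\|\le(L^{o-2}+2dL^{o-1})\lambda^o\|u\| .
\]
Thus $G'u\in D(H)$, and \eqref{EqEll} completes the induction.

Applying \eqref{EqComm} $n$ times and then \eqref{EqDom}, we obtain
\begin{equation}\label{EqAd}
\|\ad_H^n(p_l)u\|\le L\lambda\,(8dALn\lambda)^n\|u\|\qquad\text{if }4An\le\lambda .
\end{equation}
In particular the vectors $\ad_H^r(p_l)u$ with $r<n$ lie in $D(H)$.

\emph{Step 3: decay away from the diagonal.} Let $P_j$ be the spectral projection of $\sqrt H$ for $[j,j+1)$, $j\ge1$. Suppose $r=j-k-1\ge1$. The spectra of $H$ on the ranges of $P_j$ and $P_k$ are at distance at least $jr$. Any bounded $X=P_jXP_k$ satisfies
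\[
X=\int_0^\infty e^{-\sigma H}[H,X]e^{\sigma H}\,\dd\sigma ,
\]
so that $\|X\|\le\|[H,X]\|/(jr)$. Use this $n$ times, and then \eqref{EqAd} with $\lambda=j$:
\[
\|P_jp_lP_k\|\le Lj\,(8dALn/r)^n .
\]
Choose $n=\lfloor r/(8edAL)\rfloor$. By symmetry, and by the trivial bound for $|j-k|\le1$, there is $c>0$ with
\[
\|P_jp_lP_k\|\le C\max(j,k)\,e^{-c|j-k|}\qquad\text{for all }j,k .
\]
Take $s_0=c/2$. The blocks of $e^{s'\sqrt H}p_le^{-s\sqrt H}$ then have norm at most
\[
C(k+|j-k|)\,e^{-(s-s')k}e^{-c|j-k|/2}\le C'(s-s')^{-1}e^{-c|j-k|/4}.
\]
Schur's test finishes the proof.
\end{proof}

\begin{theorem}\label{ThMorse}
Let $V\in\mathcal A$, $t>0$, $\phi\in L^2$ and $\psi\in D(e^{s\sqrt H})$ for some $s>0$. Then the Feynman integrand from $\psi$ to $\phi$ exists in $(S_d)^{-1}$. Near zero its $T$-transform is $e^{-\frac i2\int_\R\xi^2}\langle\phi,v_\xi(t)\rangle$, where
\[
v_\xi(t)=\sum_{n=0}^\infty i^n\int_{\Delta_n}e^{-i(t-\tau_n)H}\big(\xi(\tau_n)\cdot p\big)\cdots\big(\xi(\tau_1)\cdot p\big)e^{-i\tau_1H}\psi\;\dd^n\tau .
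\]
\end{theorem}

\begin{proof}
We may assume $s\le s_0$. By Proposition~\ref{PrAnalytic} and the argument for \eqref{EqChain}, the $n$-th term has $\|\cdot\|_{s/2}$ norm at most
\[
\Big(\frac{2eM}s\sum_l\int_0^t|\xi_l|\Big)^n\|\psi\|_s .
\]
The same bound holds with $t$ replaced by any $\tau\le t$. So the series converges uniformly near $\xi=0$ and defines a distribution by Theorem~\ref{ThChar}.

The sum $v_\xi$ is continuous in time with values in $D(e^{s\sqrt H/2})$. It satisfies the integral form of $i\dot v=(H-\xi\cdot p)v$, and hence the equation itself. For real $\xi$, uniqueness gives
\[
U_\xi(t)\psi=e^{-\frac i2\int_0^t\xi^2}v_\xi(t).
\]
This is \eqref{EqDef}.
\end{proof}

The admissible initial states are dense. They include all bound states and all wave packets of bounded energy.

For the Morse potential with $g>0$ there are thus two different distributions. The series of \cite{KSW98} is entire in $g$ and solves the Schr\"odinger equation, but by Theorem~\ref{ThNot} it does not represent $e^{-itH}$. The integrand of Theorem~\ref{ThMorse} does. This accounts for the contrast found in \cite{KSW98} between the analytic series and the non-analytic spectral data: they belong to different solutions.

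Theorem~\ref{ThSharp} settles which lower bounds on $V$ guarantee an integrand for compactly supported states. We have not classified individual potentials. In particular we do not decide the case of Laplace transforms of positive measures whose support is unbounded and lies in a half space $\alpha\cdot v\ge0$.

\end{document}
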